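\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}

\def \Z  {{\mathbb Z}}
\def \C  {{\mathbb C}}
\def \CP {{\mathbb C}{\mathbb P}}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}

\begin{document}

\title[A soft proof that there are no exotic toric actions]
{A soft proof that there are no exotic toric actions
on symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Karshon, Kessler, and Pinsonnault proved, by means of pseudoholomorphic
curves, that the toric actions on a symplectic blowup of $\CP^2$ all arise
from $S^2\times S^2$ by equivariant blowups of prescribed sizes.
We deduce their theorem from two elementary inequalities and the linear
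relation among the normals of a Delzant polygon. No holomorphic curves are
needed. The same arithmetic, together with the basic properties of exceptional
spheres, gives a short proof of their extension to compact Lie groups.

\smallskip

Karshon, Kessler et Pinsonnault ont montr\'e, \`a l'aide de courbes
pseudo-holomorphes, que les actions toriques sur un \'eclatement symplectique
de $\CP^2$ proviennent toutes de $S^2\times S^2$ par des \'eclatements
\'equivariants de tailles prescrites. Nous en donnons une preuve
\'el\'ementaire, ainsi qu'une preuve courte de l'extension aux groupes de Lie
compacts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \textbf{toric action} on a closed connected symplectic four-manifold
is a faithful Hamiltonian action of $(S^1)^2$. Its momentum image is a
unimodular polygon, which determines the action up to \textbf{isomorphism},
that is, up to equivariant symplectomorphism \cite{delzant}.
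To count the toric actions on a given manifold, one must therefore decide which
polygons give that manifold. Up to integral affine transformations there are
finitely many \cite{finite}, and they are listed in \cite{hirz} when the second
Betti number is at most two. The remaining manifolds are blowups of $\CP^2$
\cite[Corollary~2.17]{finite}. For these the problem was solved by Karshon,
Kessler, and Pinsonnault \cite{KKP}. We give a simpler proof of their theorem.

Homology has integer coefficients. The \textbf{size} of a class
$A\in H_2(M)$ is the real number
$$ s(A)=\frac{1}{2\pi}\left<[\omega],A\right>, $$
and the area form $\omega_{S^2}$ is normalized so that the sphere has size one.
Let $(M_k,\omega_{\lambda;\delta_1,\ldots,\delta_k})$ be the result of $k$
symplectic blowups of $\CP^2$, where the line class $L$ has size $\lambda$ and
the classes $E_1,\ldots,E_k$ of the exceptional divisors have sizes
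$\delta_1,\ldots,\delta_k$. These numbers determine the manifold up to
symplectomorphism \cite{isotopy}; the form is what \cite{KKP} calls a
\textbf{blowup form}. The vector $(\lambda;\delta_1,\ldots,\delta_k)$ is called
\textbf{reduced} when
\begin{equation} \label{reduced}
 \delta_1\geq\ldots\geq\delta_k>0
 \qquad\text{and}\qquad
 \lambda\geq\delta_1+\delta_2+\delta_3 .
\end{equation}
For $k\geq3$, every blowup can be presented by a reduced vector \cite{KK}.

\begin{Theorem}[Karshon--Kessler--Pinsonnault \cite{KKP}] \label{main}
Suppose that $k\geq3$ and that $(\lambda;\delta_1,\ldots,\delta_k)$ is reduced.
Put
$$ a=\lambda-\delta_2,\qquad b=\lambda-\delta_1,\qquad
   \delta=\lambda-\delta_1-\delta_2 . $$
\begin{enumerate}
\item[(a)]
Up to isomorphism, each toric action on
$(M_k,\omega_{\lambda;\delta_1,\ldots,\delta_k})$
arises from a toric action on
$(S^2\times S^2,\,a\omega_{S^2}\oplus b\omega_{S^2})$
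by successive equivariant symplectic blowups of sizes
$\delta,\delta_3,\ldots,\delta_k$.
\item[(b)]
The same is true for symplectic actions of a compact Lie group $G$, possibly
disconnected, that are trivial on $H_2$.
\end{enumerate}
\end{Theorem}

By part (a), the toric actions are found by chopping corners of known sizes off
finitely many trapezoids; this is the counting algorithm of \cite{KKP}.

As in \cite{KKP}, we blow down invariant spheres in the classes
$E_k,\ldots,E_3$ and then $L-E_1-E_2$. The difficulty is to find these spheres.
In \cite{KKP} they come from Gromov--Witten invariants, Gromov compactness, and
an area estimate for holomorphic spheres \cite[Lemma~3.6]{KK}. The last sphere
is treated by a separate analysis of $M_2$, which for general $G$ relies on
\cite[Lemma~2.2]{balls}.

We find the spheres differently. Let $E$ be the class to be blown down.
The linear relation among the normals of the polygon shows at once that some
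edge has negative intersection number with $E$. This edge satisfies the
adjunction formula, and it is shorter than the perimeter.
Proposition~\ref{key}, a statement about integers, says that such a class can
only be $E$ itself. Thus the proof of part (a) uses neither holomorphic curves
nor the uniqueness theorems for blowups and for reduced vectors, and it treats
all the blowdowns alike. We know of no earlier proof that avoids holomorphic
curves.

For part (b) there is no polygon, and we do use holomorphic spheres, but only
through facts that hold in every closed symplectic four-manifold.
Proposition~\ref{key} takes the place of the analysis of $M_2$. For the other
blowdowns we keep the idea, used in \cite{KKP} and earlier by Pinsonnault
\cite[Lemma~1.2]{tori}, of bounding from below the area of a component with
positive Chern number. We prove the bound directly, in one paragraph.

Parts of the arithmetic have precedents. Lemma~\ref{linear} is a form of the
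known inequality behind \cite[Lemma~3.6]{KK}; compare \cite[Lemma~2.16]{tori}.
Lemma~\ref{quadratic} has the shape of the ball packing inequalities in
\cite{hofer}. Lists of classes like the one in the proof of
Proposition~\ref{key} were obtained by Li, Min, and Ning \cite{LMN} for
components of log Calabi--Yau divisors, and by Chen \cite[\S3]{chen} for
symplectic spheres of low degree; for $M_2$ see \cite[Lemma~2.1]{balls}.
Our point is that the list follows from numerical hypotheses alone and that it
suffices for Theorem~\ref{main}(a).

\section{Proof of Theorem \ref{main} for toric actions}
\label{sec:toric}

Let $(M,\omega)$ be a closed connected symplectic four-manifold, and let
$c\in H_2(M)$ be Poincar\'e dual to $c_1(TM)$. The class $A$ of an embedded
symplectic sphere satisfies $c\cdot A=A\cdot A+2$.

A \textbf{reduced marking} of $M$ is an orthogonal basis $L,E_1,\ldots,E_k$ of
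$H_2(M)$, with $k\geq2$, such that
$$ L\cdot L=1,\qquad E_i\cdot E_i=-1,\qquad c=3L-E_1-\ldots-E_k, $$
and such that the sizes $\lambda=s(L)$ and $\delta_i=s(E_i)$ satisfy
\eqref{reduced}. When $k=2$ we read $\delta_3$ as $0$. The standard basis of the
manifold in Theorem~\ref{main} is a reduced marking. Fix a reduced marking, and
put
$$ E=\begin{cases} E_k & \text{if } k\geq3,\\
                   L-E_1-E_2 & \text{if } k=2. \end{cases} $$
In both cases $E\cdot E=-1$ and $c\cdot E=1$.

\begin{Lemma} \label{linear}
If $0\leq r_i\leq n$ for all $i$, then
$$ n\lambda-\sum r_i\delta_i\ \geq\ \Bigl(3n-\sum r_i\Bigr)\delta_3 . $$
\end{Lemma}

\begin{proof}
By \eqref{reduced}, the left hand side is at least
$$ (n-r_1)\delta_1+(n-r_2)\delta_2+\Bigl(n-\sum_{i\geq3}r_i\Bigr)\delta_3 . $$
The first two coefficients are non-negative, and
$\delta_1\geq\delta_2\geq\delta_3$.
\end{proof}

\begin{Lemma} \label{quadratic}
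Suppose that $s(c)\geq0$, that is, $\sum\delta_i\leq3\lambda$.
Let $n\geq0$ and $r_1,\ldots,r_k\leq n$ be integers such that
$\sum r_i(r_i+1)\leq(n+1)(n+2)$. Then $\sum r_i\delta_i\leq n\lambda$.
\end{Lemma}

\begin{proof}
We use induction on $n$. Replacing a negative $r_i$ by $0$ preserves the
hypotheses and increases $\sum r_i\delta_i$, so assume that all $r_i\geq0$.
If $\sum r_i\leq3n$, apply Lemma~\ref{linear}. This covers the case $n=0$.
Otherwise $n\geq1$ and
$$ 0\ \leq\ \sum(r_i-1)r_i\ \leq\ (n+1)(n+2)-2(3n+1)\ =\ (n-3)n . $$
So $n'=n-3$ is non-negative, and the integers $r_i'=r_i-1$ satisfy
$$ \sum r_i'(r_i'+1)\ \leq\ n'(n'+3)\ <\ (n'+1)(n'+2). $$
The strict inequality forces $r_i'\leq n'$ for all $i$. By induction,
$\sum(r_i-1)\delta_i\leq(n-3)\lambda$. Now add $\sum\delta_i\leq3\lambda$.
\end{proof}

\begin{Proposition} \label{key}
Suppose that $A\in H_2(M)$ satisfies
$$ c\cdot A\leq A\cdot A+2,\qquad 0<s(A)<s(c),\qquad A\cdot E<0 . $$
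Then $A=E$.
\end{Proposition}

\begin{proof}
Write $A=dL-\sum m_iE_i$. The first hypothesis says that
\begin{equation} \label{adjunction}
 \sum m_i(m_i-1)\ \leq\ (d-1)(d-2).
\end{equation}
Each term on the left is non-negative and vanishes exactly when
$m_i\in\{0,1\}$. We claim that the first two hypotheses imply one of the
following:
\begin{enumerate}
\item[(i)] $d\in\{1,2\}$, and $m_j\in\{0,1\}$ for all $j$;
\item[(ii)] $m_i=d-1$ for some $i$, and $m_j\in\{0,1\}$ for all $j\neq i$.
\end{enumerate}
If $d\in\{1,2\}$, then \eqref{adjunction} gives (i). Passing from $A$ to $c-A$
replaces $d$ by $3-d$ and $m_i$ by $1-m_i$. This preserves \eqref{adjunction},
the bounds $0<s(A)<s(c)$, and the statement (ii). So it is enough to prove (ii)
when $d\leq0$. Put $n=-d$ and $r_i=-m_i$. Then
$$ \sum r_i(r_i+1)\leq(n+1)(n+2)
   \qquad\text{and}\qquad
   \sum r_i\delta_i-n\lambda=s(A)>0 . $$
By Lemma~\ref{quadratic}, some $r_i$ is at least $n+1$. Its term alone exhausts
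the bound $(n+1)(n+2)$, so $r_i=n+1$ and the other terms vanish. This is (ii),
and the claim is proved.

Suppose that $k\geq3$. Then $m_k=A\cdot E<0$, so (ii) holds with $i=k$, and
$d\leq0$. We have
$$ 0\ <\ s(A)\ =\ \delta_k+d(\lambda-\delta_k)-\sum_{j<k}m_j\delta_j . $$
Because $\lambda-\delta_k$ and all the $\delta_j$ are at least $\delta_k$, it
follows that $d=0$ and that $m_j=0$ for $j<k$. So $A=E_k$.

Suppose that $k=2$. Then $d-m_1-m_2=A\cdot E<0$. In case (ii) this number would
be $1-m_j\geq0$. So (i) holds, and $d=m_1=m_2=1$.
\end{proof}

Now let $M$ carry a toric action. Let $u_1,\ldots,u_N$ be the primitive inner
normals to the edges of its polygon, in cyclic order. The preimages of the edges
are invariant embedded symplectic spheres; let $D_1,\ldots,D_N$ be their
classes. We recall that these classes generate $H_2(M)$, that
$N=\operatorname{rank}H_2(M)+2$, and that
\begin{equation} \label{relations}
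 \sum_j D_j=c,
 \qquad\qquad
 \sum_j (A\cdot D_j)\,u_j=0 \quad\text{for all } A\in H_2(M).
\end{equation}
See \cite[\S2.7, and Lemma~2.10 with its proof]{finite}. For the generator
$A=D_i$, the second formula is the familiar identity
$u_{i-1}+(D_i\cdot D_i)u_i+u_{i+1}=0$.

\begin{Corollary} \label{edge}
The class $E$ is one of the $D_j$.
\end{Corollary}

\begin{proof}
The integers $E\cdot D_j$ add up to $E\cdot c=1$. If none were negative, one of
them would be $1$ and the rest $0$, and \eqref{relations} would say that some
$u_j$ is zero. So $E\cdot D_j<0$ for some $j$. We have
$c\cdot D_j=D_j\cdot D_j+2$ and $0<s(D_j)<\sum_i s(D_i)=s(c)$.
By Proposition~\ref{key}, $D_j=E$.
\end{proof}

An embedded symplectic sphere $C$ of self intersection $-1$ is called
\textbf{exceptional}, and so is its class. Suppose that $C$ is invariant under a
symplectic action of a compact Lie group $G$. The action on its normal bundle is
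then isomorphic to an action through $\mathrm{U}(2)$ on the tautological bundle
over $\CP^1$. By the equivariant symplectic neighbourhood theorem, $M$ is an
equivariant blowup, of size $s([C])$, of a symplectic $G$-manifold
$\overline M$, the \textbf{blowdown} along $C$. The group $H_2(\overline M)$ is
the orthogonal complement of $[C]$ in $H_2(M)$, with the same intersection
numbers, sizes, Chern numbers, and $G$-action. If the action is toric and $C$
lies over an edge, then $\overline M$ is toric; its polygon is obtained by
erasing this edge and prolonging its two neighbours.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Corollary~\ref{edge} we can blow down an invariant sphere in the class $E_k$.
The result is a toric manifold with the reduced marking
$L,E_1,\ldots,E_{k-1}$, so we can repeat. After blowdowns of sizes
$\delta_k,\ldots,\delta_3$ we reach the case $k=2$. There Corollary~\ref{edge}
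lets us blow down the class $L-E_1-E_2$, whose size is $\delta$.

It remains to identify the resulting toric manifold $\overline M$. The classes
$L-E_2$ and $L-E_1$ form a basis of $H_2(\overline M)$. They have square zero,
intersection number one, and sizes $a$ and $b$. The polygon of $\overline M$
has four edges, so it is a Hirzebruch trapezoid \cite[Lemma~2]{hirz}. The self
intersections of its edges are even, because the intersection form is even.
The toric manifold of such a trapezoid is symplectomorphic to
$(S^2\times S^2,\,a'\omega_{S^2}\oplus b'\omega_{S^2})$, where $a'$ and $b'$ are
its average width and its height; this is a soft result \cite[Lemma~3]{hirz}.
The two factors represent the only primitive classes of square zero and positive
size. Hence $\{a',b'\}=\{a,b\}$.
\end{proof}

\section{Proof of Theorem \ref{main} for compact groups}
\label{sec:groups}

Let $J$ be an almost complex structure that is tamed by $\omega$. By a
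\textbf{$J$-sphere} we mean a nonconstant $J$-holomorphic sphere that is not
multiply covered. Its size is positive. We use the following standard facts
about closed symplectic four-manifolds.
\begin{enumerate}
\item[(1)]
Two $J$-spheres with different images have non-negative intersection number.
The class $A$ of a $J$-sphere satisfies $c\cdot A\leq A\cdot A+2$, with equality
exactly when the sphere is embedded \cite[\S2.6]{MS}.
\item[(2)]
For every tamed $J$, each exceptional class is a sum of classes of $J$-spheres,
with repetitions allowed. Distinct exceptional classes have non-negative
intersection number.
\item[(3)]
Up to symplectomorphism, the blowdown along an exceptional sphere depends only
on its homology class.
\end{enumerate}
Facts (2) and (3) come from McDuff's work \cite[\S3]{ruled} and Gromov's
compactness theorem \cite{gromov}; they are collected in \cite[\S2.1]{tori}.

Let $M=(M_k,\omega_{\lambda;\delta_1,\ldots,\delta_k})$, where $k\geq2$ and the
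vector is reduced; if $k=2$, assume also that $\delta_1+\delta_2<\lambda$.
Define $E$ as in Section~\ref{sec:toric}. When $k=2$, by uniqueness of blowups
\cite{isotopy} we may take $M$ to be the toric manifold whose polygon is a
triangle of size $\lambda$ with two corners chopped. Section~\ref{sec:toric}
then shows that $E$ is exceptional and that its blowdown is
$(S^2\times S^2,\,a\omega_{S^2}\oplus b\omega_{S^2})$. When $k\geq3$, the class
$E$ is exceptional by construction, and its blowdown is
$(M_{k-1},\omega_{\lambda;\delta_1,\ldots,\delta_{k-1}})$.

\begin{Lemma} \label{embedded}
For each tamed $J$, the class $E$ contains an embedded $J$-sphere.
\end{Lemma}

\begin{proof}
By (2), write $E$ as a sum of classes of $J$-spheres. It is enough to find a
summand $A$ with $s(A)\geq s(E)$. For then it is the only summand, and the
sphere is embedded by (1).

Suppose that $k=2$. Since $E\cdot E<0$, some summand $A$ has $A\cdot E<0$.
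Also $0<s(A)\leq s(E)<s(c)$. By (1) and Proposition~\ref{key}, $A=E$.

Suppose that $k\geq3$. Since $c\cdot E=1$, some summand $A=dL-\sum m_iE_i$ has
$c\cdot A\geq1$, and then $A\cdot A\geq-1$ by (1). If $A$ is one of the $E_i$,
we are done. Otherwise every $m_i=A\cdot E_i$ is non-negative. Indeed, if
$A\cdot A=-1$, then $A$ is exceptional by (1), and (2) applies. If
$A\cdot A\geq0$, then $A$ meets every $J$-sphere non-negatively by (1), and
$E_i$ is a sum of classes of $J$-spheres by (2). Now $3d-\sum m_i\geq1$ gives
$d\geq1$, and $m_i^2\leq d^2+1$ gives $m_i\leq d$. By Lemma~\ref{linear},
$$ s(A)\ \geq\ (c\cdot A)\,\delta_3\ \geq\ \delta_k . \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Averaging a Riemannian metric gives a $G$-invariant tamed $J$. Let $C$ be an
embedded $J$-sphere in the class $E$; it is an exceptional sphere. For $g\in G$,
the $J$-sphere $gC$ is also in the class $E$. Since $E\cdot E<0$, (1) gives
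$gC=C$. Blow down equivariantly along $C$. The induced action is again trivial
on $H_2$, and by (3) the new manifold is the one described before
Lemma~\ref{embedded}. Repeating this step, we perform blowdowns of sizes
$\delta_k,\ldots,\delta_3,\delta$ and arrive at an action on
$(S^2\times S^2,\,a\omega_{S^2}\oplus b\omega_{S^2})$.
\end{proof}

\end{document}
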